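# Contractible 3-Manifolds and the Complexity of the Double 3-Space Property

Claude

*Autonomous unpublished manuscript*

## Abstract

An open 3-manifold *splits* if it is the union of two copies of $\mathbb R^3$ that meet in a copy of $\mathbb R^3$. Gabai asked whether the contractible open 3-manifolds that split have a reasonable characterization. We show that they have no Borel characterization: they form a complete analytic set. For ascending unions of solid tori we give a characterization. Such a manifold splits exactly when all but finitely many of its defining links satisfy a simple condition on meridian discs, and exactly when it is covered by two copies of $\mathbb R^3$.

# Chapter 1. Introduction to Gabai's Question

## 1.1 Definitions, Motivation, and Main Theorems

Manifolds, discs and balls are piecewise linear. In dimension 3 this loses no generality [Moi].

**Definition 1.1.1.** An open 3-manifold $W$ is *two-celled* if $W=U\cup V$ with $U,V\approx\mathbb R^3$. It *splits*, or has the *double 3-space property*, if one can also arrange that $U\cap V\approx\mathbb R^3$.

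Gabai [Gab] discovered that the Whitehead manifold splits, and asked for a reasonable characterization of the splitters. A negative answer needs a meaning for "reasonable". We use the customary one from descriptive set theory.

**Definition 1.1.2.** A *presentation* is a sequence $K_0\subset K_1\subset\cdots$ of finite simplicial complexes with vertices in $\mathbb N$, each of which is a compact 3-manifold that lies in the interior of the next and is null-homotopic there. The set of presentations is denoted $\mathcal W$.

The unions of presentations are exactly the contractible open 3-manifolds. The set $\mathcal W$ is closed in a countable power of a countable discrete set, so it is a Polish space.

Any condition on finitely many $K_n$, however hard to verify, defines an open and closed subset of $\mathcal W$. So any criterion assembled from such conditions by quantifying over countable sets (stages, curves, surfaces, group elements, and so on) defines a Borel set. Simple connectivity at infinity is an example.

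A subset of $\mathcal W$ is *analytic* if it is the projection of a closed subset of $\mathcal W\times\mathbb N^{\mathbb N}$. It is *complete analytic* if, in addition, every analytic subset of $\mathbb N^{\mathbb N}$ is its preimage under a continuous map. Such a set is never Borel [Kec].

**Theorem A.** *The presentations of splitters form a complete analytic subset of $\mathcal W$, and so do the presentations of two-celled manifolds. No Borel set contains the first of these sets and is contained in the second.*

Thus the search through infinite sequences of balls that is built into the definition of splitting cannot be eliminated. It can be eliminated in the class to which the Whitehead manifold belongs.

**Definition 1.1.3.** A *defining sequence* is a sequence of solid tori $T_0\subset T_1\subset\cdots$ in which each $T_j$ lies in $\operatorname{int}T_{j+1}$, is null-homotopic in $T_{j+1}$, and lies in no ball in $T_{j+1}$. Its union is a *genus one manifold*.

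The pair $T_j\subset T_{j+1}$ is *unmixed* if $T_{j+1}$ has two disjoint meridian discs, red and blue, which meet $T_j$ transversely in meridian discs, with all the red ones consecutive around $T_j$.

Apart from $\mathbb R^3$, every contractible open 3-manifold that is an ascending union of solid tori has a defining sequence.

**Theorem B.** *For a genus one manifold $W$ with any defining sequence $(T_j)$, the following are equivalent.*

*(a) $W$ splits.*

*(b) $W$ is two-celled.*

*(c) All but finitely many of the pairs $T_j\subset T_{j+1}$ are unmixed.*

We prove Theorem B in Chapter 2. Chapters 3 and 4 translate an infinite satisfiability problem into a splitting problem, and Chapter 5 deduces Theorem A.

## 1.2 Elementary Results

We say a set *lies in a ball* if it is contained in the interior of one. Two classical theorems are used throughout.

- **Brown's theorem** [Bro]. If every compact subset of an open 3-manifold lies in an open 3-cell, then the manifold is homeomorphic to $\mathbb R^3$.
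- **Schubert's theorem** [Sch]. The *index* of a knot in a solid torus is the least number of points in which it meets a meridian disc. The index of one solid torus in another is that of its core. The index is zero exactly when the knot lies in a ball, and it is multiplicative for nested solid tori.

If $T\subset\operatorname{int}T'$ has nonzero index, then $\partial T$ is incompressible in $T'-\operatorname{int}T$. Indeed, a compression would produce a sphere enclosing $T$, and this sphere bounds a ball in $T'$.

**Proposition 1.2.1.** *Let $W=U\cup V$ with $U,V\approx\mathbb R^3$, and let $X\subset W$, $X_U\subset U$ and $X_V\subset V$ be compact. There are balls $A,B$ whose interiors cover $X$ and contain $X_U$ and $X_V$ respectively.*

*Proof.* Write $X$ as the union of a compact subset of $U$ and a compact subset of $V$. Every compact subset of $U$ or of $V$ lies in a ball. ∎

Suppose a connected manifold $\Omega$ is covered by two open sets. The *nerve* $\Gamma$ is the graph with a vertex for each component of either set and an edge for each component of their intersection. Call a loop *pure* if it lies in one of the two sets. By van Kampen's theorem the natural homomorphism $\pi_1\Omega\to\pi_1\Gamma$ is onto, with kernel normally generated by the pure loops. In particular, $\Gamma$ is a tree if $\Omega$ is simply connected.

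**Proposition 1.2.2.** *Suppose $\pi_1\Omega$ is free of finite rank and every pure loop is null-homologous. Then $H_1\Omega\cong H_1\Gamma$, and every pure loop is null-homotopic.*

*Proof.* The first assertion follows from the description of the kernel. Hence $\pi_1\Omega\to\pi_1\Gamma$ is a surjection between free groups of the same finite rank, and so it is an isomorphism. ∎

## 1.3 History and Related Work

Glaser [Gla] found a 3-dimensional splitter other than $\mathbb R^3$. Sparks [Spa] constructed uncountably many splitters in dimension 4. His thesis records Gabai's question and surveys the results of Ancel and Guilbault in higher dimensions. The closest work to ours is the following.

**Theorem 1.3.1** (Garity, Repovš, Wright [GRW]). *Uncountably many genus one manifolds split. Uncountably many others are not even two-celled.*

These examples come from two explicit families of links, named for Gabai and McMillan. Theorem B treats all links. An idea of [GRW] underlies both of our obstructions: one counts how often the two cells interlace around a solid torus, and shows that the count grows on passing to smaller tori. Lemma 2.1.2 is a two-colored version of Schubert's simplification of meridian discs.

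For earlier uses of descriptive set theory to rule out characterizations or classifications in topology, see [Bec] and [HK]. We know of no previous application to splitting.

# Chapter 2. Genus One Manifolds

## 2.1 Colored Discs

**Definition 2.1.1.** A *colored system* in a solid torus is a finite family $\mathcal D$ of disjoint meridian discs, each red or blue, in which both colors occur. We write $\operatorname{alt}\mathcal D$ for the number of color changes in the cyclic order of the discs. It is even and at least 2.

**Lemma 2.1.2.** *Let $T\subset\operatorname{int}T'$ have nonzero index, let $K\subset\operatorname{int}T$ be compact, and let $\mathcal D$ be a colored system in $T'$. There is a colored system $\mathcal D'$ with the same colored boundary curves such that:*

1. *a point of $K$ on a disc of $\mathcal D'$ lies on a disc of $\mathcal D$ of the same color;*
2. *$\mathcal D'$ meets $T$ transversely in a colored system.*

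*Proof.* Consider the systems with the given boundary that satisfy (1) and are transverse to $\partial T$. Choose $\mathcal D'$ among them meeting $\partial T$ in the fewest circles.

No circle is inessential on $\partial T$, since surgery along an innermost such circle would lower the count. Each disc of $\mathcal D'$ meets $\partial T$, because the index is nonzero. A circle innermost on $\mathcal D'$ bounds a subdisc, which lies in $T$ by incompressibility. Call these subdiscs *caps*. There are at least two caps, and all the circles are meridians of $T$.

Two circles adjacent on $\partial T$ cannot be nested on a disc of $\mathcal D'$. Otherwise, replace the annulus between them on $\mathcal D'$ by the annulus between them on $\partial T$, and push slightly. This preserves (1) and lowers the count.

The caps cut $T$ into balls. Let $Z$ be one of them, and call the closures of the components of $\mathcal D'-Z$ *pieces*. We claim that every piece meets $\partial T'$.

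A piece $\Pi$ that does not has its boundary on $\partial Z$. Since $H_2(T',Z)=0$, it cuts off from $T'-\operatorname{int}Z$ a region $O$ that misses $\partial T'$. Choose $\Pi$ with $O$ minimal, so that $O$ contains no other piece. Let $\varepsilon$ be the boundary circle of $\Pi$ whose subdisc contains $\Pi$. This circle does not bound a cap.

The circles divide $\partial Z$ into two caps and some annuli. So the region of $\partial Z$ adjacent to $\varepsilon$ on the side of $O$ is an annulus. Its other boundary circle belongs to $\Pi$, by minimality, and is therefore nested inside $\varepsilon$. This is a contradiction, and the claim follows.

Consequently the subdisc bounded by any circle on $\partial Z$ contains no piece, and so it is a cap. As $Z$ was arbitrary, (2) holds. ∎

**Lemma 2.1.3.** *Let $T\subset\operatorname{int}T'$ be null-homotopic and of nonzero index. If a colored system $\mathcal D$ in $T'$ meets $T$ in a colored system, then*
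$$\operatorname{alt}(\mathcal D\cap T)-2\ \ge\ 2(\operatorname{alt}\mathcal D-2).$$

*Proof.* Let $k=\operatorname{alt}\mathcal D$, and choose $k$ discs of $\mathcal D$ with alternating colors. Number their lifts to the universal cover of $T'$ consecutively as $D_i$, $i\in\mathbb Z$.

Take a core of $T$ that meets each disc of $\mathcal D\cap T$ once. It meets all $k$ chosen discs, and it lifts to a closed curve. So the lift meets some $D_i$ and $D_j$ with $j-i\ge k-1$. It changes color at least $k-1$ times on the way from $D_i$ to $D_j$, and again on the way back. ∎

## 2.2 Which Genus One Manifolds Split

*Proof of Theorem B.* Clearly (a) implies (b).

**(b) implies (c).** Let $W=U\cup V$ with $U,V\approx\mathbb R^3$. Cut a core $K$ of $T_0$ into $m$ arcs, each lying in $U$ or in $V$. We show that $T_j\subset T_{j+1}$ is unmixed whenever $2^j\ge m$.

Put $T=T_{j+1}$. Choose balls $A,B$ whose interiors cover $T$, so that each of the $m$ arcs lies in one of these interiors. Make $\partial A$ and $\partial B$ transverse to $\partial T$. These two spheres are disjoint within $T$.

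Some circle of $\partial A\cap\partial T$ is essential on $\partial T$. Otherwise a longitude of $T$ would miss $\partial A$ and would lie in $\operatorname{int}A$ or $\operatorname{int}B$, contrary to Schubert's theorem.

Choose an essential circle $\delta$ that bounds a disc in $\partial A$ containing no other essential circle. Cut this disc along $\partial T$, and let $R$ be the part adjacent to $\delta$. The other boundary circles of $R$ are inessential on $\partial T$, so $\delta$ is null-homotopic on the side of $\partial T$ containing $R$. By incompressibility and the loop theorem, $R\subset T$ and $\delta$ is a meridian.

Find $R'\subset\partial B$ in the same way. Cap off the inessential boundary circles of $R\cup R'$ near $\partial T$, innermost first. This gives a system $\mathcal D_{j+1}$ of one red and one blue meridian disc. Each of the $m$ arcs of $K$ meets at most one color.

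For $i=j,j-1,\dots,0$, apply Lemma 2.1.2 to $\mathcal D_{i+1}$, $T_i$ and $K$, and let $\mathcal D_i$ be the resulting system in $T_i$. Each arc of $K$ still meets at most one color. Since $K$ winds once around $T_0$, we have $\operatorname{alt}\mathcal D_0\le m$. Lemma 2.1.3 gives
$$2^j(\operatorname{alt}\mathcal D_j-2)\le m-2.$$
Hence $\operatorname{alt}\mathcal D_j=2$, and the pair is unmixed.

**(c) implies (a).** After discarding finitely many tori, all pairs are unmixed. A *plate* is a product neighborhood of a meridian disc. We choose disjoint plates $P_j,Q_j\subset T_j$ with
$$P_{j+1}\cap T_j\subset P_j,\qquad Q_{j+1}\cap T_j\subset Q_j.$$

Suppose $P_j,Q_j$ are given. Thicken the red and blue discs of $T_{j+1}$ to plates. As the pair is unmixed, their intersections with $T_j$ lie in two disjoint plates of $T_j$. An isotopy of $T_j$ carries the latter to $P_j,Q_j$. Extend it over $T_{j+1}$, and let $P_{j+1},Q_{j+1}$ be the images of the thickened discs.

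The open cells $U_j=\operatorname{int}T_j-Q_j$ increase with $j$, as do the open cells $V_j=\operatorname{int}T_j-P_j$. Their unions $U,V$ are copies of $\mathbb R^3$ that cover $W$.

The set $U_j\cap V_j$ consists of two open cells. Both lie in the same component of $U_{j+1}\cap V_{j+1}$. Otherwise, paths joining them in $U_j$ and in $V_j$ would form a loop in $T_j$ that generates $\pi_1T_{j+1}$. By Brown's theorem, $U\cap V\approx\mathbb R^3$. ∎

**Note 2.2.1.** In an unmixed pair, a lift of the core of $T_j$ meets only one lift of the red disc. It therefore cannot link its translates by two or more periods. This excludes the McMillan links of [GRW].

# Chapter 3. The Forest Manifolds

## 3.1 Labelled Forests

Fix a countable set of Boolean variables. A *literal* is a variable $v$ or its negation $\bar v$.

**Definition 3.1.1.** A *labelled forest* $\mathcal F$ is a nonempty countable family of locally finite rooted trees, with a literal $\lambda(u)$ at each vertex $u$. Each variable, negated or not, must occur only finitely often in $\mathcal F$, and at most once in any one tree.

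A truth assignment *breaks* an edge if it gives different values to the labels at its ends. The forest is *satisfiable* if some assignment breaks only finitely many edges in each tree.

**Theorem 3.1.2.** *To each labelled forest $\mathcal F$ one can associate a contractible open 3-manifold $W(\mathcal F)$ such that*
$$\mathcal F\text{ is satisfiable}\iff W(\mathcal F)\text{ splits}\iff W(\mathcal F)\text{ is two-celled}.$$

The proof occupies the rest of this chapter and the next.

## 3.2 Roses and Moves

A *rose* is an orientable handlebody given as a ball, its *base*, with finitely many disjoint 1-handles $D^2\times[0,3]$. We use the same symbol for a handle and for the corresponding free generator of the fundamental group. Each handle has a first, a middle and a last third.

Each handle also contains two disjoint arcs, its *hooks*. The first hook lies in $D^2\times[0,2)$ and has both ends on $D^2\times0$. The second lies in $D^2\times(1,3]$ and has both ends on $D^2\times3$. When closed up in the end discs, they form a Hopf link.

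A *bud* for a handle is a solid torus that contains the handle and is cut off from the rose by a disc in the base.

We build roses $H_0\subset H_1\subset\cdots$, starting from a ball. Their handles are drawn from the following list:

- two *petals* $a_v,b_v$ for each variable $v$;
- a *vertex ring* $r_u$ for each vertex $u$;
- an *edge ring* $c_e$ for each edge $e$;
- *tower rings* $z_{w,1},z_{w,2},\dots$ for each $w$ that is a variable or a vertex.

The vertex rings and tower rings present in a rose come with disjoint buds. The *successors* of $r_u$ are $z_{u,1}$ together with the rings $r_{u'}$ and $c_{uu'}$ for the children $u'$ of $u$. The only successor of $z_{w,j}$ is $z_{w,j+1}$.

For negated variables put $a_{\bar v}=b_v^{-1}$ and $b_{\bar v}=a_v^{-1}$. For any literal $p$ put $h_p=a_pb_p$, so that $h_{\bar p}=h_p^{-1}$.

A *move* embeds a rose $H$ in the interior of a rose $H'$, with base inside base. A handle of $H$ is *kept* unless the move removes it. This means that $H'$ has a handle of the same name, which contains the old one as $D'\times[0,3]$ for a smaller disc $D'$. A removed handle becomes a thin tube, which runs inside the base of $H'$ except for the passages listed below.

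1. **Birth.** Add the ring $r_u$ of a root $u$, or add a pair of petals $a_v,b_v$. The new handles miss $H$.
2. **Doubling.** Remove a vertex ring or tower ring, and add its successors. Its first third runs once through the first hook of each successor. Its last third runs once through the second hook of each successor.
3. **Routing.** Remove $c_e$, where $e$ joins a vertex labelled $p$ to a child labelled $q$. Its first third runs along the petals according to the word $a_p^{-1}a_q$, and its last third according to $b_qb_p^{-1}$. Thus
$$c_e\ \longmapsto\ a_p^{-1}\,(h_qh_p^{-1})\,a_p. \tag{3.1}$$
4. **Clasping.** Remove $a_v,b_v$ and add $z_{v,1}$. The petal $a_v$ runs once through the first hook of $z_{v,1}$, and $b_v$ runs once through the second.

We impose one further condition. Each bud $G$ of $H$ has a *continuation* $G'\subset H'$. If its ring is kept, $G'$ is the new bud of that ring. If its ring is doubled, $G'$ is a rose, cut off by a disc in the base, that contains the buds of the successors and misses all other handles and buds. For a doubled tower ring we take $G'$ to be the bud of the successor. We require
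$$H\cap G'=G, \tag{3.2}$$
with $H$ meeting the cutting disc of $G'$ in that of $G$.

Such embeddings exist. Place the base of $H$ so that it crosses each of these cutting discs once. Then lay the tubes in general position, each on the correct side of the discs. How they knot inside the base is immaterial.

We perform every birth once and double every vertex ring and tower ring. We route each $c_e$ at some time after it and its petals have appeared. We clasp each $a_v,b_v$ at some time after all edges involving $v$ have been routed. Each move has only finitely many prerequisites, direct or indirect, so the moves can be arranged in one sequence.

**Definition 3.2.1.** The *forest manifold* is $W(\mathcal F)=\bigcup_tH_t$.

Every handle becomes null-homotopic after finitely many moves. So $W(\mathcal F)$ is a simply connected ascending union of handlebodies, and it is contractible.

## 3.3 Satisfiable Forests Give Splitters

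**Proposition 3.3.1.** *If $\mathcal F$ is satisfiable, then $W=W(\mathcal F)$ splits.*

*Proof.* Fix an assignment that breaks finitely many edges in each tree. Call a vertex *unsettled* if the subtree rooted there contains a broken edge. Discard the rings of the unsettled vertices and of the edges from them to their children. Only finitely many rings are discarded from each tree.

Let $H_t^*$ be $H_t$ without its discarded handles. Then $H_t^*\subset H_{t+1}^*$. At later times, the only vertex and edge rings that $H_t$ meets belong to the finitely many trees begun by time $t$. Hence $H_t\subset H_s^*$ for large $s$, and $W=\bigcup\operatorname{int}H_t^*$.

Color the handles of $H_t^*$ as follows. If $v$ is true, $a_v$ is red and $b_v$ is blue. If $v$ is false, these colors are reversed. A ring is *positive* if its first third is red and its last third is blue, and *negative* in the reverse case. Middle thirds are uncolored.

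The rings $r_u$, $z_{u,j}$ and $c_{uu'}$, for $u'$ a child of $u$, are positive if $\lambda(u)$ is true and negative otherwise. The rings $z_{v,j}$ are positive if $v$ is true and negative otherwise.

A point of $H_t^*$ that has a color in $H_{t+1}^*$ has the same color in $H_t^*$. For doubling, this holds because a ring that is not discarded has the same sign as its successors. For routing, it holds because $p$ and $q$ have the same value. For births, claspings and kept handles it is immediate.

Let $U_t$ be $\operatorname{int}H_t^*$ minus its blue points, and let $V_t$ be $\operatorname{int}H_t^*$ minus its red points. These open sets increase with $t$, and their unions $U,V$ cover $W$.

The set $U_t\cap V_t$ consists of the interiors of the base and of the middle thirds of the rings. Each such middle third lies in a later base. So $U\cap V$ is the ascending union of the interiors of the bases, and $U\cap V\approx\mathbb R^3$.

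The set $U_t$ is the interior of the union of the base, the red petals, and one stub for each ring. Let $X\subset U_t$ be compact. A homeomorphism $g$ with compact support in $U_t$ retracts $X$ out of the stubs, into the interior of the union of the base and the red petals.

Choose $s$ after all petals of $H_t$ have been clasped. Then $g(X)$ misses the petals of $H_s$. So it lies in $U_s$ minus those petals, which is an open cell. Applying $g^{-1}$ shows that $X$ lies in an open cell in $U$. By Brown's theorem $U\approx\mathbb R^3$, and likewise $V\approx\mathbb R^3$. ∎

# Chapter 4. An Obstruction to Splitting

Throughout this chapter $W=W(\mathcal F)$.

## 4.1 Loops That Lie in No Ball

**Lemma 4.1.1.** *Let $\gamma$ be a loop in a rose that meets the handles only in disjoint thin tubes about their hooks. Suppose it runs algebraically $m$ and $n$ times through the two hooks of a handle $y$. Then $\gamma$ lifts to a loop $\tilde\gamma$ in the universal cover, and $\tilde\gamma$ and $y\tilde\gamma$ are disjoint with linking number $\pm mn$.*

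*Proof.* Take the lift lying in the preferred copy of the base and the hook tubes attached to it. Within that set, $\tilde\gamma$ is homologous to a sum of closed-up hooks. The only one of these that links $y\tilde\gamma$ is the first hook in the lift of $y$ joining the two copies of the base. There $y\tilde\gamma$ runs through the second hook. ∎

**Lemma 4.1.2.** *Suppose $z=z_{w,1}$ appears at time $s$. For $t\ge s$ let $G_t$ be the bud of the ring $z_{w,j}$ present in $H_t$. Let $\gamma\subset H_t$ be a loop with $\gamma\cap G_t\subset G_s$. Then $\gamma$ lies in no ball of $W$ in either of the following cases:*

1. *it runs algebraically a nonzero number of times through the handle $z$ of $G_s$;*
2. *it meets this handle only in tubes about the hooks, and runs algebraically a nonzero number of times through each.*

*Proof.* By (3.2) the hypothesis persists as $t$ grows. So suppose $\gamma$ lies in a ball in $H_t$. Attach 2-handles to the closure of $H_t-G_t$, away from the cutting disc, to make it a ball $O$. We obtain nested solid tori
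$$O\cup G_s\subset O\cup G_{s+1}\subset\cdots\subset O\cup G_t.$$

After small adjustments, each lies in the interior of the next and $\gamma$ is a knot in the first. Each has nonzero index in the next: its core either has winding number one, or has linked lifts by Lemma 4.1.1. For the same two reasons, $\gamma$ has nonzero index in the first.

By Schubert's theorem, $\gamma$ lies in no ball in $O\cup G_t$. Since $O\cup G_t\supset H_t$, this is a contradiction. ∎

We now single out two kinds of subsets of $H_t$.

**The roses $N_t$.** For each variable $v$ already clasped, remove from $H_t$ the current bud of its tower. Put back only the following part of the original bud of $z_{v,1}$: its intersection with the base at that time, and the two hook tubes occupied by $a_v$ and $b_v$. The result $N_t$ is a rose, and we give these two tubes the names $a_v,b_v$.

By (3.2), $N_t\subset N_{t+1}$, with base inside base. Each petal, once born, remains a free generator in all later $N_t$. After $c_e$ is routed, (3.1) holds in $\pi_1N_t$.

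**Corollary 4.1.3.** *A loop in $N_t$ whose homology class is a nonzero combination of the $h_v$ lies in no ball.*

*Proof.* Choose $v$ with nonzero coefficient. Increase $t$ until $v$ has been clasped, and apply Lemma 4.1.2(2). ∎

**The roses $S_t$.** Fix a tree $\tau$ of $\mathcal F$ whose root ring has been born. Let $S_t=S_t(\tau)$ be the union of the original bud of the root ring with all continuations, up to time $t$, of buds of vertex rings of $\tau$.

By (3.2), the passage from $S_t$ to $S_{t+1}$ replaces each of these buds by its continuation, attached along the same disc. So $S_t$ is a rose, and $S_t\subset N_t$. Its handles are the current vertex rings of $\tau$, together with the rings $c_e$ and $z_{u,1}$ of $\tau$ created so far, each as it was at its creation.

**Corollary 4.1.4.** *A loop in $S_t$ that lies in a ball is null-homologous in $S_t$.*

*Proof.* Let $\gamma$ have nonzero class. We show that it lies in no ball.

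If some $z_{u,1}$ has nonzero coefficient, Lemma 4.1.2(1) applies. Indeed, by (3.2), $S_t$ meets the current bud of that tower only in the original one.

If some $r_u$ has nonzero coefficient, apply Lemma 4.1.2(2) to $z_{u,1}$ at the time when $r_u$ is doubled.

Otherwise the class is a nonzero sum $\sum n_ec_e$. In a later $N_s$ it becomes $\sum n_e(h_{q(e)}-h_{p(e)})$, where $p(e),q(e)$ are the labels at the ends of $e$. This is nonzero, because $\tau$ is a tree whose vertices carry distinct variables. Now apply Corollary 4.1.3. ∎

## 4.2 Lengths of Loops

In this section, fix a tree $\tau$ and balls $A,B$ whose interiors cover $H_n$. We consider only times up to $n$.

**Definition 4.2.1.** The *length* of a loop is $0$ if it lies in $\operatorname{int}A$ or in $\operatorname{int}B$. Otherwise it is the least number of paths, lying alternately in these two sets, into which the loop can be cut. For a handle $x$ of $S_t$, let $\ell_t(x)$ be the least length of a loop in $\operatorname{int}S_t$ that is freely homotopic there to $x$.

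If $x$ is a handle of both $S_t$ and $S_{t+1}$, then $\ell_{t+1}(x)\le\ell_t(x)$.

**Proposition 4.2.2.** *Suppose the ring $r_u$ of $\tau$ is doubled between times $t$ and $t+1$, and let $y$ be a successor. Then*
$$\ell_{t+1}(y)-2\ \le\ \tfrac12\big(\ell_t(r_u)-2\big).$$

*Proof.* Put $\Omega=\operatorname{int}S_{t+1}$, and cover it by its intersections with $\operatorname{int}A$ and $\operatorname{int}B$. By Corollary 4.1.4 and Proposition 1.2.2, pure loops are null-homotopic in $\Omega$.

Now $\partial A\cap\Omega\subset\operatorname{int}B$ and $\partial B\cap\Omega\subset\operatorname{int}A$. So the components of these two surfaces lift homeomorphically to the universal cover $\tilde\Omega$. In particular, their preimages are planar surfaces. The nerve of the lifted covering of $\tilde\Omega$ is a tree, on which $\pi_1\Omega$ acts.

Let $\gamma\subset\operatorname{int}S_t$ represent $r_u$ and have length $k=\ell_t(r_u)$. Lift a homotopy in $S_t$ from a core of the bud of $r_u$ to $\gamma$, starting at the lift in Lemma 4.1.1. It stays in one component of the preimage of $S_t$. The element $y$ moves this component off itself, since $y$ is not in the image of $\pi_1S_t$. Therefore Lemma 4.1.1 gives
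$$\operatorname{lk}(\tilde\gamma,y\tilde\gamma)=\pm1. \tag{4.1}$$

The subdivision of $\tilde\gamma$ determines a closed walk of length $k$ in the tree. Its set of vertices $Z$ has diameter at most $k/2$.

*Claim: the distance from $Z$ to $yZ$ is at most 1.*

If not, some vertex $o$, in neither set, separates them. Say $o$ is a component over $\operatorname{int}A$. Let $D\subset\tilde\Omega$ be the union of the open sets that are vertices of the branch at $o$ containing $Z$. Then $\tilde\gamma\subset D$, and $y\tilde\gamma$ misses $\overline D$.

A frontier point of $D$ belongs to no vertex other than $o$, and is a limit of points over $\operatorname{int}B$. So the frontier $\Sigma$ of $D$ lies over $\partial B$. Since $\partial B$ is bicollared, $\Sigma$ is a union of components of its preimage. Thus $\overline D$ is a submanifold with planar boundary $\Sigma$.

Let $F_1,F_2$ be compact 2-chains in general position bounded by $\tilde\gamma$ and $y\tilde\gamma$. Put $\zeta_i=F_i\cap\Sigma$. The chain $F_1\cap\overline D$ is a homology from $\tilde\gamma$ to $\pm\zeta_1$ that misses $y\tilde\gamma$. So the linking number is $\pm\zeta_1\cdot F_2$, which up to sign is the intersection number of the cycles $\zeta_1,\zeta_2$ on $\Sigma$. That number is zero because $\Sigma$ is planar. This contradicts (4.1) and proves the claim.

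It follows that $y$ moves some vertex of $Z$ a distance at most $k/2+1$. An edge path from that vertex to its translate determines a loop in $\Omega$ that represents $y$ and has length at most $k/2+1$. ∎

## 4.3 Two Cells Give a Truth Assignment

**Proposition 4.3.1.** *If $W$ is two-celled, then $\mathcal F$ is satisfiable.*

*Proof.* Let $W=U\cup V$ with $U,V\approx\mathbb R^3$. For each tree $\tau$, cut a core of the original bud of its root ring into $m_\tau$ paths, each lying in $U$ or in $V$. Call an edge of $\tau$ *deep* if its child end is at distance $d$ from the root with $2^d\ge m_\tau$. All but finitely many edges of each tree are deep.

Consider the equivalence relation on literals generated by $p\sim q$ and $\bar p\sim\bar q$ whenever $p,q$ label the ends of a deep edge. We show that no literal is equivalent to its negation. The equivalence classes then occur in opposite pairs. Declaring one class of each pair true gives an assignment that breaks no deep edge, as required.

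Suppose instead that $p_0\sim\bar p_0$. This equivalence uses a finite set $E$ of deep edges. Choose $n$ after they have all been routed. By Proposition 1.2.1, choose balls $A,B$ whose interiors cover $H_n$, so that each of the chosen paths for the trees meeting $E$ lies in one of these interiors.

The root ring of such a tree has length at most $m_\tau$. Apply Proposition 4.2.2 once for each generation. For $e\in E$, it shows that $c_e$ is represented in $\operatorname{int}S_n(\tau)$ by a loop of length at most
$$2+(m_\tau-2)/2^d<3.$$
By (3.1), the element $h_{q(e)}h_{p(e)}^{-1}$ is therefore freely homotopic in $\operatorname{int}N_n$ to a loop of length at most 2.

Let $\Omega\to\operatorname{int}N_n$ be the covering corresponding to the subgroup freely generated by the $h_v$ for the variables born so far. Cover $\Omega$ by the preimages of $\operatorname{int}A$ and $\operatorname{int}B$, and let $\Gamma$ be the nerve. By Corollary 4.1.3, pure loops are null-homologous in $\Omega$. So
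$$\bigoplus_v\mathbb Zh_v=H_1\Omega\cong H_1\Gamma\subset C_1\Gamma,$$
where $C_1\Gamma$ is the group of 1-chains. Orient every edge of $\Gamma$ from its $A$-vertex to its $B$-vertex.

For $e\in E$, the loop found above lifts to a loop in $\Omega$ with class $h_{q(e)}-h_{p(e)}$. Since its length is at most 2, this class is the difference of two edges in $C_1\Gamma$. Let $L$ be the subgroup generated by these classes. The quotient $C_1\Gamma/L$ is obtained by identifying basis elements with one another, so it is free abelian.

The equivalence $p_0\sim\bar p_0$ gives $2h_{p_0}=h_{p_0}-h_{\bar p_0}\in L$. Hence $h_{p_0}\in L$. But every element of $L$ has even coefficient sum in the basis $(h_v)$, while $h_{p_0}$ does not. This is a contradiction. ∎

Propositions 3.3.1 and 4.3.1 together prove Theorem 3.1.2.

# Chapter 5. The Set of Splitters

## 5.1 From Infinite Branches to Forests

A *tree on $\mathbb N$* is a set $T$ of finite sequences of natural numbers that is closed under taking initial segments. Such trees form a closed subset of $2^{\mathbb N^{<\mathbb N}}$. Those with an infinite branch form a complete analytic set [Kec, Theorem 27.1].

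Given $T$, call a nonempty sequence $s$ *live* if some member of $T$ of the same length is at most $s$ in every coordinate. Otherwise call it *dead*. Which case holds depends on only finitely many possible members of $T$.

Fix an injection $\nu:\mathbb N^{<\mathbb N}\to\mathbb N$. Take variables $v_{s,k}$ and $w_{s,k}$ for all finite sequences $s$ and all $k\in\mathbb N$. Write $sj$ for $s$ followed by $j$. The forest $\mathcal F_T$ has the following trees.

- For each $s$ there is a *comb*. Its spine is a ray labelled $v_{s,0},v_{s,1},\dots$. The $j$th vertex of the spine has one further child, which begins a ray (a *tooth*) labelled $v_{sj,0},v_{sj,1},\dots$.
- For each nonempty $s$ there is a *test ray*, labelled
$$x_k,\ \bar v_{s,k},\ x_{k+1},\ \bar v_{s,k+1},\ \dots\qquad(k=\nu(s)).$$
Here $x_i=v_{\emptyset,i}$ if $s$ is dead, and $x_i=w_{s,i}$ if $s$ is live.

No variable occurs twice in a tree. Each variable occurs only finitely often; in particular $v_{\emptyset,i}$ can occur in the test ray of $s$ only if $\nu(s)\le i$. So $\mathcal F_T$ is a labelled forest.

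**Proposition 5.1.1.** *$\mathcal F_T$ is satisfiable if and only if $T$ has an infinite branch.*

*Proof.* Let $\beta$ be a branch. Call $s$ *high* if $s(i)\ge\beta(i)$ for every index $i$ of $s$. Make $v_{s,k}$ true exactly when $s$ is high, and give $w_{s,k}$ the opposite value.

If $s$ is not high, neither is any $sj$, and no edge of its comb is broken. If $s$ is high, only the finitely many edges attaching the teeth with $j<\beta(|s|)$ are broken. The empty sequence is high and dead sequences are not, so no edge of a test ray is broken. Thus $\mathcal F_T$ is satisfiable.

Conversely, take an assignment that breaks finitely many edges in each tree. The comb of $s$ shows that $v_{s,k}$ has a constant value $\xi(s)$ for large $k$, and that $\xi(sj)=\xi(s)$ for all large $j$. The test ray shows that $\xi(s)\ne\xi(\emptyset)$ if $s$ is dead.

Choose an infinite sequence $f$, one coordinate at a time, so that $\xi$ takes the value $\xi(\emptyset)$ on all its initial segments. Its nonempty initial segments are then live. So the members of $T$ bounded coordinatewise by $f$ form an infinite, finitely branching tree. By König's lemma it has an infinite branch. ∎

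## 5.2 Splitting Is Not Borel

*Proof of Theorem A.* We first show that both sets are analytic.

Call a ball in a presented manifold *rational* if it is a union of linear simplices whose vertices have rational barycentric coordinates. There are countably many rational balls. Any ball can be made rational by an arbitrarily small homeomorphism: subdivide so that it is a subcomplex, and perturb the vertices within their carriers.

By Brown's theorem, a presented manifold splits if and only if there is a sequence of rational balls $A_n,B_n,C_n$ such that, for all $n$,
$$K_n\subset A_n\cup B_n,\qquad A_n\cap B_n\subset\operatorname{int}C_n,$$
$$A_n\cup C_n\subset\operatorname{int}A_{n+1},\qquad B_n\cup C_n\subset\operatorname{int}B_{n+1}.$$
Indeed, given a splitting, one chooses these balls successively inside $U$, $V$ and $U\cap V$. Conversely, their three unions form a splitting. Omitting the $C_n$ characterizes the two-celled manifolds. Each condition involves finitely many balls and finitely many stages of the presentation. So both sets are projections of closed sets.

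Next we construct a continuous map $T\mapsto\Phi(T)\in\mathcal W$ presenting $W(\mathcal F_T)$. The unlabelled forest $\mathcal F_T$ does not depend on $T$. Each vertex has at most two possible labels, and each variable has finitely many possible locations. So one ordering of the moves serves for all $T$.

Fix in advance a realization of the next move for each possible finite history. Also fix a triangulation of the new rose extending that of the old one. This is possible because a triangulation of the boundary of a compact PL manifold extends over the manifold. Pass to a subsequence of the $H_t$ by always going to the first later rose in which the current one is null-homotopic.

This defines $\Phi(T)$. Any finite part of it depends on finitely many labels, and hence on a finite part of $T$. So $\Phi$ is continuous.

By Theorem 3.1.2 and Proposition 5.1.1, $\Phi(T)$ presents a splitter if $T$ has an infinite branch. Otherwise it presents a manifold that is not even two-celled. Therefore, for any set $\mathcal S$ between the splitters and the two-celled manifolds, $\Phi^{-1}(\mathcal S)$ is exactly the set of trees with an infinite branch. So $\mathcal S$ is not Borel, and it is complete analytic whenever it is analytic. ∎

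Two questions lie between Theorems A and B, and our arguments do not settle them.

**Question 5.2.1.** For a fixed $g\ge2$, is splitting a Borel property among ascending unions of handlebodies of genus $g$?

**Question 5.2.2.** Does every two-celled contractible open 3-manifold split? By Theorems B and 3.1.2, this is so for genus one manifolds and for forest manifolds.

# Bibliography

[Bec] H. Becker, *Descriptive set theoretic phenomena in analysis and topology*, in Set Theory of the Continuum, MSRI Publ. 26, Springer, 1992, 1–25.

[Bro] M. Brown, *The monotone union of open n-cells is an open n-cell*, Proc. Amer. Math. Soc. 12 (1961), 812–814.

[Gab] D. Gabai, *The Whitehead manifold is a union of two Euclidean spaces*, J. Topol. 4 (2011), 529–534.

[GRW] D. J. Garity, D. D. Repovš and D. G. Wright, *Contractible 3-manifolds and the double 3-space property*, Trans. Amer. Math. Soc. 370 (2018), 2039–2055; arXiv:1711.05043.

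[Gla] L. C. Glaser, *Intersections of combinatorial balls and of Euclidean spaces*, Bull. Amer. Math. Soc. 72 (1966), 68–71.

[HK] G. Hjorth and A. S. Kechris, *The complexity of the classification of Riemann surfaces and complex manifolds*, Illinois J. Math. 44 (2000), 104–137.

[Kec] A. S. Kechris, *Classical Descriptive Set Theory*, Grad. Texts in Math. 156, Springer, 1995.

[Moi] E. E. Moise, *Geometric Topology in Dimensions 2 and 3*, Grad. Texts in Math. 47, Springer, 1977.

[Sch] H. Schubert, *Knoten und Vollringe*, Acta Math. 90 (1953), 131–286.

[Spa] P. Sparks, *Contractible n-Manifolds and the Double n-Space Property*, Ph.D. thesis, University of Wisconsin–Milwaukee, 2014; arXiv:1502.03154. See also Algebr. Geom. Topol. 18 (2018), 2131–2149.
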